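\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\dom}{\mathrm{dom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Poset dimension and two layers of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
We study the dimension of the poset formed by the $k$-element and $(k+r)$-element subsets of an $n$-element set. For every fixed $r$ we prove that it is $O(\log k+\log\log n)$. When $k$ is polylogarithmic in $n$, the dimension is therefore $\Theta(\log\log n)$, an exponential improvement on bounds of Brightwell, Kierstead, Kostochka and Trotter (1994) and Kostochka (1997). We also show that it is $\Theta(\min(r^2,n))$ for all $k$ as soon as $r\ge n^{\varepsilon}$, and we reduce the case of any two consecutive layers to that of the two middle layers.
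\end{abstract}
\maketitle

\section{Introduction}

A \emph{realizer} of a poset is a family of linear extensions whose intersection is the poset, and the \emph{dimension} is the least size of a realizer. The \emph{$k$-th layer} of the Boolean lattice consists of the $k$-element subsets of $[n]=\{1,\dots,n\}$. We write $\dim(k,k+r;n)$ for the dimension of the union of layers $k$ and $k+r$, ordered by inclusion. Throughout, $k,r\ge1$ and $n\ge 2k+r$. Up to complementation, this covers every pair of layers other than $\{\emptyset\}$ and $\{[n]\}$. We write $\log$ for the binary logarithm.

\smallskip

The problem of estimating this function goes back to Dushnik~\cite{Dus50}, and is the subject of a survey by Kierstead~\cite{Kie99}. Most of what is known concerns $k=1$. Spencer~\cite{Spe71}, who credits the upper bound to Hajnal, showed that $\dim(1,s;n)=\Theta(\log\log n)$ for fixed $s\ge2$. Kierstead~\cite{Kie96} proved that $\dim(1,s;n)=O((s\log n/\log s)^2)$, and that
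\begin{equation}\label{eq:kie}
\dim(1,s;n)\ge 2^{s-2}\log\log n\quad\text{for } 2\le s<\log\log n-\log\log\log n.
\end{equation}
These lower bounds carry over to higher layers, since adding $k-1$ new elements to every set gives
\begin{equation}\label{eq:shift}
\dim(k,k+r;n)\ge\dim(1,r+1;n-k+1).
\end{equation}

The upper bounds behave less well. The argument of Hajnal and Spencer gives $O((k+r)2^{k+r}\log\log n)$, which is exponential in $k$. Brightwell, Kierstead, Kostochka and Trotter~\cite{BKKT94} proved that $\dim(k,k+r;n)=O(r^2\log n)$ for all $k$, and Kostochka~\cite{Kos97} lowered this to $O(\log n/\log\log n)$ for $r=1$. Precise results are available for layers that are far apart~\cite{Fur94,HKT94}. To our knowledge, the order of magnitude was open whenever $k\to\infty$ and $r=o(\sqrt n)$. For fixed $r$, the two known bounds are exponentially far apart as soon as $k\ge\log\log n$.

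\smallskip

Our main result replaces the factor $2^k$ by an additive term $\log k$.

\begin{thm}\label{thm:main}
We have $\dim(k,k+r;n)\le 2^{O(r)}(\log k+\log\log n)$. In particular, if $r$ is fixed and $k\le(\log n)^{O(1)}$, then $\dim(k,k+r;n)=\Theta(\log\log n)$.
\end{thm}

The exponential dependence on $r$ is necessary. By~\eqref{eq:kie} and~\eqref{eq:shift}, the dimension is $2^{\Theta(r)}\log\log n$ whenever $k\le(\log n)^{O(1)}$ and $r\le\frac12\log\log n$.

For consecutive layers we can identify the contribution of $k$. Let $m(k)=\dim(k,k+1;2k+1)$ be the dimension of the two middle layers.

\begin{thm}\label{thm:consec}
We have $m(k)\le\dim(k,k+1;n)\le 2m(k)+O(\log\log n)$, and hence $\dim(k,k+1;n)=\Theta(m(k)+\log\log n)$.
\end{thm}

With Kostochka's bound on $m(k)$, it follows that $\dim(k,k+1;n)=\Theta(\log\log n)$ for all $k\le(\log n)^{O(\log\log\log n)}$. We do not determine $m(k)$ itself, so the problem remains open for nearby layers in the middle of the lattice. On the other hand, for layers at polynomial distance we obtain the order of magnitude for every $k$.

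\begin{thm}\label{thm:far}
If $r\ge2$, then
\[
\tfrac14\min(r^2,n)\le\dim(k,k+r;n)\le 288\,r^2\lceil\log n/\log r\rceil^2+2 .
\]
As the dimension is at most $n$, it is $\Theta(\min(r^2,n))$ for $r\ge n^\varepsilon$, where $\varepsilon>0$ is fixed.
\end{thm}

Our proofs share the use of an order and its reverse with the scheme by which Esperet and Wiechert~\cite{EW18} bound boxicity in terms of the weak 2-coloring number. They choose a coloring along a linear order, and spend two coordinates on each color class, one listing the class forwards and the other backwards. Their theorem gives little here, because our comparability graphs have large weak coloring numbers. We apply such pairs of orders to a coloring of objects that describe a set, rather than to a coloring of the sets themselves. For Theorem~\ref{thm:far} these objects are the elements of $[n]$, and the proof is close to the partition arguments of~\cite{BKKT94,Kos97}. For Theorems~\ref{thm:main} and~\ref{thm:consec} they are the branching nodes of a binary trie, ordered by depth, and the color of a node is allowed to depend on the earlier nodes. This adaptive coloring is the main new ingredient.

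\section{Colorings and reversed orders}\label{sec:col}

A \emph{test} on a family of finite sets is a map $f$ to a linearly ordered set such that $f(A)\le f(B)$ whenever $A\subseteq B$. It \emph{rejects} the pair $(A,B)$ if $f(A)>f(B)$. The pair is \emph{bad} if $A\not\subseteq B$, and its \emph{gap} is $|B|-|A|$. Tuples are always compared lexicographically, so a tuple of tests is again a test.

Fix an injective numbering $\nu$ of all the finite sets under consideration by integers, and let
\[
\sigma_+(U)=(|U|,\nu(U)),\qquad \sigma_-(U)=(|U|,-\nu(U)).
\]
Both maps are tests, and they list the sets of any given size in opposite orders. Thus one of them rejects $(U,V)$ whenever $U\ne V$ and $|U|\ge|V|$.

Suppose that $d$ tests on layers $k$ and $k+r$ together reject all bad pairs of gap $r$. Then
\begin{equation}\label{eq:tests}
\dim(k,k+r;n)\le d+2 .
\end{equation}
Indeed, $\sigma_+$ and $\sigma_-$ reject the other bad pairs. Breaking the ties of each test according to a fixed linear extension yields a realizer.

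\smallskip

Let $U$ and $V$ be finite sets, and assume that each element of $U\cup V$ has a label. Denote by $U_x$ and $V_x$ the sets of elements of $U$ and $V$ with label $x$. We call $x$ \emph{active} if $U_x\ne V_x$, and \emph{deficient} if in addition $|U_x|\ge|V_x|$. In the latter case $\sigma_+$ or $\sigma_-$ rejects $(U_x,V_x)$. A coloring of the labels is itself a labelling of the elements, so we may also speak of active and deficient colors.

\begin{lem}\label{lem:col}
Assume that $|V|-|U|\le r$.
\begin{enumerate}
\item[(i)] If more than $r$ labels are active, then some label is deficient.
\item[(ii)] If some label is deficient, then there is a set $S$ of at most $r+1$ labels such that every coloring of the labels that is injective on $S$ has a deficient color.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $|V_x|-|U_x|$, for $x$ active, add up to at most $r$. This gives (i).

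For (ii), suppose first that at most $r+1$ labels are active, and let $S$ consist of all of them. A deficient label is then the only active label of its color, so this color is deficient. Otherwise let $S$ be any set of $r+1$ active labels. Their colors are distinct and active, and we apply (i) to the colors.
\end{proof}

The first part of the lemma already suffices for distant layers. The colorings below come from the polynomial codes of Kautz and Singleton~\cite{KS64}; see~\cite{Kie96,SV22} for the case $k=1$.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Let $\delta=\lceil\log n/\log r\rceil$ and choose a prime $q$ with $6\delta r\le q\le12\delta r$. Since $q^\delta\ge n$, we can assign to the elements of $[n]$ distinct polynomials of degree less than $\delta$ over $\mathbb F_q$. Evaluation at the points of $\mathbb F_q$ gives $q$ colorings of $[n]$ with $q$ colors, and two elements get the same color in fewer than $\delta$ of them. For each color class $C$ of each coloring, take the two tests $A\mapsto\sigma_\pm(A\cap C)$. By~\eqref{eq:tests}, it is enough to find a deficient color for every bad pair $(A,B)$ of gap $r$.

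Pick $a\in A\setminus B$, and a set $Z\subseteq A\triangle B$ of size $\min(|A\triangle B|,2r+2)$ containing $a$. Each element of $Z$ shares its color with another element of $Z$ in fewer than $(2r+1)\delta\le q/2$ colorings. If $Z=A\triangle B$, we take a coloring in which $a$ is the only element of $Z$ with its color, and this color is deficient. Otherwise $|Z|=2r+2$, and by averaging some coloring uses at least $r+1$ colors on $Z$. These colors are active, so Lemma~\ref{lem:col}(i) applies.

The lower bound is Dushnik's argument~\cite{Dus50}. Let $N=n-k+1$, so that $N\ge r+2$ and $N>n/2$. In view of~\eqref{eq:shift}, suppose that layers $1$ and $r+1$ of $[N]$ have a realizer of size $d\le\frac14\min(r^2,n)$. Each of its members induces an order on $[N]$. Choose a set $Y$ of $\lceil\sqrt d\,\rceil$ elements, none of which is the maximum of one of these orders. Some $x\in Y$ is the largest element of $Y$ in at most $\sqrt d$ orders. The maxima of these orders, together with $Y\setminus\{x\}$, form a set of size at most $2\sqrt d\le r$. Extend it to an $(r+1)$-set $B$ avoiding $x$. In every order some element of $B$ is above $x$. So $\{x\}$ is below $B$ in every member of the realizer, a contradiction.
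\end{proof}

\section{Forks and nearby layers}\label{sec:forks}

Let $h=\lceil\log n\rceil$ and $K=k+r$. A \emph{code} is a set of at most $K$ binary words, all of the same length, this length being at most $h$. We only compare codes of the same length, and a test on codes means a test for each length. Identifying the elements of $[n]$ with distinct words of length $h$, we regard the sets of our two layers as codes.

A word $w$ is a \emph{fork} of a code $A$ if both $w0$ and $w1$ are prefixes of words of $A$. Let $F(A)$ be the set of forks of $A$, and for $0\le\ell<h$ let $F_\ell(A)$ be the set of forks of length $\ell$. The forks are the nodes with two children in the tree of prefixes of $A$, so $|F(A)|=|A|-1$ if $A\neq\emptyset$. Each $F_\ell(A)$ is a code, and $A\subseteq B$ implies $F(A)\subseteq F(B)$.

\smallskip

Given a pair of codes $(A,B)$, we label the elements of $F(A)$ and $F(B)$ by their lengths, which defines active and deficient lengths. Suppose that $(A,B)$ is bad and has gap $g$, with $1\le g\le r$. Both codes are then nonempty, so $(F(A),F(B))$ also has gap $g$. We say that $(A,B)$ has
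\begin{itemize}
\item \emph{type 1} if some length is deficient;
\item \emph{type 2} if $F(A)\subseteq F(B)$;
\item \emph{type 3} if $F(A)\not\subseteq F(B)$ and exactly one length is active.
\end{itemize}
If it has none of these types, then the set $L$ of active lengths has size at least $2$, and each of them contributes at least $1$ to $g$. Moreover, the pair $(F_\ell(A),F_\ell(B))$ is bad for some $\ell\in L$, and its gap $g'$ satisfies
\begin{equation}\label{eq:descent}
1\le g'\le g-(|L|-1).
\end{equation}
We first construct tests for the three types, and then use~\eqref{eq:descent} to reach every bad pair.

\smallskip

For type 3 we need short names for the forks of a given length. Let $\langle w\rangle$ be the real number with binary expansion $0.w1$. The \emph{rank} of a fork $w$ of $A$ is the number of forks $u$ of $A$ that are shorter than $w$ and satisfy $\langle u\rangle<\langle w\rangle$. Distinct forks $w,w'$ of the same length have distinct ranks, because their longest common prefix $u$ is a shorter fork and $\langle u\rangle$ lies strictly between $\langle w\rangle$ and $\langle w'\rangle$.

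A \emph{table} is a set of pairs $(x,w)$, where the ranks $x\in\{0,\dots,K-1\}$ are distinct and each $w$ is a word of length less than $h$. Let $G_\ell(A)$ be the table that lists the words of $F_\ell(A)$ with their ranks. The map $G_\ell$ need not preserve inclusion, since a new fork may change the ranks of longer forks. The next lemma gets around this.

\begin{lem}\label{lem:lift}
If $f$ is a test on tables, then
\[
\widehat f(A)=\big(f(G_0(A)),|G_0(A)|,\dots,f(G_{h-1}(A)),|G_{h-1}(A)|\big)
\]
is a test on codes. If $(A,B)$ has type 3, with active length $\ell$, then $(G_\ell(A),G_\ell(B))$ is a bad pair with the same gap, and if $f$ rejects it then $\widehat f$ rejects $(A,B)$.
\end{lem}

\begin{proof}
Consider any pair of codes $(A,B)$. If no length is active, then $\widehat f(A)=\widehat f(B)$. Otherwise let $\ell$ be the least active length. The two codes have the same forks of length less than $\ell$. Hence $G_j(A)=G_j(B)$ for $j<\ell$, and the ranks in $G_\ell(A)$ and $G_\ell(B)$ are computed by the same rule. Thus $G_\ell(A)\subseteq G_\ell(B)$ if and only if $F_\ell(A)\subseteq F_\ell(B)$. The claims about type 3 follow. Finally, if $A\subseteq B$, then $f(G_\ell(A))\le f(G_\ell(B))$ and $|G_\ell(A)|<|G_\ell(B)|$. So $\widehat f(A)<\widehat f(B)$, whatever the later entries are.
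\end{proof}

A \emph{seed} is a triple $(\alpha,\beta,\gamma)$, where $\alpha$ colors the lengths $0,\dots,h-1$ with $r+1$ colors, $\beta$ colors the ranks $0,\dots,K-1$ with $r+1$ colors, and $\gamma\in\{0,1\}^{h+1}$.

\begin{lem}\label{lem:types}
To each seed one can associate a family $\cT$ of $4r+7$ tests on codes with the following property. For every pair of type 1, 2 or 3 there is a condition on the seed that ensures that some test of $\cT$ rejects the pair. It has the form
\begin{itemize}
\item ``$\alpha$ is injective on a given set of at most $r+1$ lengths'' for type 1;
\item ``at most $3r$ given bits of $\gamma$ have given values'' for type 2;
\item ``$\beta$ is injective on a given set of at most $r+1$ ranks'' for type 3.
\end{itemize}
\end{lem}

\begin{proof}
For each color $c$, apply $\sigma_+$ and $\sigma_-$ to the set of forks whose length has color $c$ under $\alpha$. By Lemma~\ref{lem:col}(ii), these $2r+2$ tests deal with type 1.

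Next, for each color $c$, apply $\sigma_+$ and $\sigma_-$ to the set of entries of a table whose rank has color $c$ under $\beta$. For each of these $2r+2$ tests $f$, we put $\widehat f$ in $\cT$. In a bad pair of tables $(G,G')$ labelled by ranks, the rank of an entry of $G\setminus G'$ is deficient, as $G'$ has at most one entry of this rank. So Lemmas~\ref{lem:col}(ii) and~\ref{lem:lift} deal with type 3.

\smallskip

For type 2 we use the orders of Hajnal and Spencer~\cite{Spe71}. Pad each word $v$ of length at most $h$ to the word $v10\cdots0$ of length $h+1$, and add $\gamma$ to it modulo $2$. Comparing the results lexicographically defines a linear order $\prec$ on the words. For $v$ to precede another word, it suffices that $\gamma$ agrees with the padding of $v$ at the first position where the two paddings differ. Therefore we can make a given word precede $s$ other given words by prescribing at most $s$ bits of $\gamma$.

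We define a weight $t_A(v)\in\{0,1,2\}$ as follows. If $v$ is the empty word, or $v\in\{w0,w1\}$ for a fork $w$ of $A$, then $t_A(v)$ is the minimum of $2$ and the number of words of $A$ with prefix $v$. Otherwise $t_A(v)=0$. If $t_A(v)=1$, let $A[v]$ be the singleton formed by the word of $A$ with prefix $v$, and in all other cases let $A[v]=\emptyset$.

When $A\ne\emptyset$, exactly $2|A|-1$ words have positive weight. The words of weight $1$ are in bijection with $A$, the word corresponding to $a$ being the shortest prefix of $a$ that is not a prefix of any other word of $A$. Hence the total weight is $3|A|-2$. Moreover, if $F(A)\subseteq F(B)$ and $B\neq\emptyset$, then $t_A(v)\le t_B(v)$ for all $v$. Indeed, $v$ is a prefix of two words of a code exactly when it is a prefix of one of its forks.

The last three tests of $\cT$ map $A$ to the tuples
\[
\big(t_A(v),\nu(A[v])\big)_v,\qquad \big(t_A(v),-\nu(A[v])\big)_v,\qquad \big(|A\cap\{v\}|\big)_v,
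\]
where $v$ runs through the words in the order $\prec$. These are tests, because $A\subseteq B$ implies that for every $v$, either $t_A(v)<t_B(v)$, or $t_A(v)=t_B(v)$ and $A[v]=B[v]$.

Now let $(A,B)$ have type 2, and let $D$ be the set of words $v$ with $t_A(v)<t_B(v)$. Comparing total weights gives $|D|\le3r$. Suppose first that some word $v$ has weight $1$ in both codes and $A[v]\ne B[v]$. We require that $v$ precede all words of $D$. Then the first word $u$ with $(t_A(u),A[u])\ne(t_B(u),B[u])$ is not in $D$. So $t_A(u)=t_B(u)$ and $A[u]\neq B[u]$, and one of the first two tests rejects $(A,B)$.

If there is no such word $v$, then for each $b\in B\setminus A$ the word of weight $1$ corresponding to $b$ lies in $D$. Thus $|B\setminus A|\le3r$. We pick $a\in A\setminus B$ and require that $a$ precede all words of $B\setminus A$. Then the first word of $A\triangle B$ belongs to $A$, and the third test rejects $(A,B)$.
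\end{proof}

The point of Lemma~\ref{lem:types} is that the conditions mention only lengths and ranks. There are few of them, although the number of bad pairs is huge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=2h+K+3$. The number of conditions in Lemma~\ref{lem:types} is at most
\[
(h+1)^{r+1}+(2h+3)^{3r}+(K+1)^{r+1}\le M^{4r}.
\]
A uniformly random seed satisfies each of them with probability at least $8^{-r}$, since $(r+1)!/(r+1)^{r+1}\ge e^{-(r+1)}\ge8^{-r}$.

For a test $f$ on codes and an ordering $\pi=(\pi(1),\dots,\pi(h))$ of the lengths $0,\dots,h-1$, define the test
\[
(\pi f)(A)=\big(f(F_{\pi(1)}(A)),\dots,f(F_{\pi(h)}(A))\big).
\]
If $\ell$ is the first active length of $(A,B)$ in $\pi$ and $f$ rejects $(F_\ell(A),F_\ell(B))$, then $\pi f$ rejects $(A,B)$.

A \emph{trial} consists of a seed and $r-1$ orderings $\pi_1,\dots,\pi_{r-1}$, all chosen uniformly and independently. It provides the $r(4r+7)$ tests $\pi_1(\pi_2(\cdots(\pi_sf)\cdots))$, with $f\in\cT$ and $0\le s\le r-1$.

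Consider a bad pair $(A_0,B_0)$ of gap $r$. As long as $(A_{i-1},B_{i-1})$ has none of the three types, let $L_i$ be its set of active lengths, and choose $\ell_i\in L_i$ so that the pair
\[
(A_i,B_i)=(F_{\ell_i}(A_{i-1}),F_{\ell_i}(B_{i-1}))
\]
is bad. By~\eqref{eq:descent}, the process stops at a pair $(A_s,B_s)$ of type 1, 2 or 3, and $\sum_{i=1}^s(|L_i|-1)\le r-1$. Since $|L_i|\ge2$, we have $s\le r-1$ and $\sum_i|L_i|\le2r$. Some test of the trial rejects $(A_0,B_0)$ provided that the following event occurs:
\begin{quote}
for each $1\le i\le s$, the length $\ell_i$ is the first element of $L_i$ in $\pi_i$, and the seed satisfies the condition of Lemma~\ref{lem:types} for $(A_s,B_s)$.
\end{quote}
This event has probability at least
\[
8^{-r}\prod_{i=1}^s\frac1{|L_i|}\ge8^{-r}\prod_{i=1}^s2^{-(|L_i|-1)}\ge16^{-r}.
\]
The sequence $(L_i,\ell_i)_{i\le s}$ can be recorded by listing the sets $L_i$ in turn, each starting with a marked copy of $\ell_i$. So there are at most $(2h+1)^{2r}\le M^{2r}$ such sequences. Hence at most $M^{6r}$ different events arise from all the bad pairs together.

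Perform $N=\lceil7r16^r\ln M\rceil$ independent trials. The probability that one of the events occurs in none of them is at most $M^{6r}\exp(-N/16^r)<1$. Thus some family of $Nr(4r+7)$ tests rejects all bad pairs of gap $r$. Since $\log M=O(\log k+\log r+\log\log n)$, the upper bound follows from~\eqref{eq:tests}. For fixed $r$ and $k\le(\log n)^{O(1)}$, the matching lower bound is given by~\eqref{eq:shift} and Spencer's theorem.
\end{proof}

\section{Consecutive layers}\label{sec:consec}

The term $\log k$ above is due to the coloring of the ranks. When $r=1$ we can replace this coloring by a realizer of the middle layers.

\begin{proof}[Proof of Theorem~\ref{thm:consec}]
The inequality $m(k)\le\dim(k,k+1;n)$ holds because $n\ge2k+1$. Together with~\eqref{eq:shift} and Spencer's theorem, it shows that the dimension is $\Omega(m(k)+\log\log n)$.

For the upper bound, observe that by~\eqref{eq:descent} every bad pair of gap $1$ has type 1, 2 or 3. For types 1 and 2, Lemma~\ref{lem:types} involves only $h^{O(1)}$ conditions, each of probability at least $1/8$. As in the previous proof, $O(\log h)$ seeds, and so $O(\log\log n)$ tests, suffice to reject all these pairs. By Lemma~\ref{lem:lift} and~\eqref{eq:tests}, it remains to find $2m(k)+4$ tests on tables that reject every bad pair of tables $(G,G')$ of gap $1$.

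Let $R=\{0,\dots,k\}$, and let $\dom(G)\subseteq R$ be the set of ranks used by $G$. For $0\le s\le k$, layers $s$ and $s+1$ of $R$ embed in the middle layers of a $(2k+1)$-set, by adding the same $k-s$ new elements to each set. Fix a realizer of size $m(k)$ for each of these pairs of layers. For $p\in\{0,1\}$ and $1\le i\le m(k)$, sort the subsets $X$ of $R$ according to $\lfloor(|X|+p)/2\rfloor$. Each group is a union of two consecutive layers or a single set, and we order the former by the $i$-th member of its realizer. Applied to $\dom(G)$, these orders give $2m(k)$ tests on tables. One of them rejects $(G,G')$ unless $\dom(G)\subseteq\dom(G')$.

We can thus assume that $\dom(G')=\dom(G)\cup\{x\}$, and that the two tables have different words at some rank $y\in\dom(G)$. Let $G_z$ be the set of entries of $G$ of rank $z$, which has size at most $1$. Take the four tests $G\mapsto(\sigma_\pm(G_z))_z$, where the sign is the same throughout and $z$ runs through $R$ either upwards or downwards. In one of the two directions $y$ comes before $x$. At the first rank where the tables differ in this direction, each of them has exactly one entry. So one of the two signs rejects $(G,G')$.
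\end{proof}

Tests of a simpler kind could not have given these bounds. Call a test \emph{additive} if it has the form $w(A)=\sum_{x\in A}w(x)$ with $w\ge0$. Lexicographic orders, and the tests in the proof of Theorem~\ref{thm:far}, can be written in this way.

\begin{thm}\label{thm:additive}
If $d\ge2$ additive tests reject all bad pairs of gap $1$ in layers $k$ and $k+1$, then $d>k$ or $n<(4d+2)(2d^3)^d$.
\end{thm}

\begin{proof}
Assume that both inequalities fail. For $S\subseteq[n]$, say that $w$ is \emph{flat} on $S$ if $\max_Sw\le(1+\frac1d)\min_Sw$, and \emph{steep} on $S$ if at most $|S|/(2d)$ elements of $S$ have weight more than $\frac1d\max_Sw$. If $w$ is not steep on $S$, then it is flat on a subset of size at least $|S|/(2d^3)$, since $(1+\frac1d)^{d^2}\ge d$. Flatness is inherited by subsets. Starting from $[n]$, after at most $d$ such restrictions we reach a set $S$ with $|S|\ge4d+2$ on which every test is flat or steep.

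Choose $d+1$ elements of $S$, including one of maximum weight for each test, and call this set $B$. At least $|S|/2\ge 2d+1$ elements of $S$ have weight at most $\frac1d\max_Sw$ for every steep $w$. Let $A$ consist of $d$ such elements outside $B$. Then $w(A)\le w(B)$ for all the tests, whether flat or steep. Adding the same $k-d$ further elements of $[n]$ to $A$ and $B$ gives a bad pair that is not rejected.
\end{proof}

For $k\ge\log n$ one therefore needs $\Omega(\log n/\log\log n)$ additive tests, while $O(\log\log n)$ general tests suffice when $k$ is polylogarithmic. For the middle layers, which by Theorem~\ref{thm:consec} are now the only obstacle when $r=1$, the best bounds we know are $m(k)=\Omega(\log\log k)$ and $m(k)=O(\log k/\log\log k)$.

\begin{qn}
Is $m(k)=\Theta(\log k/\log\log k)$, or can adaptive colorings also beat additive tests in the middle of the lattice?
\end{qn}

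\end{document}
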